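\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\BJ}{{\mathbb J}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\AB}{{\mathcal{AB}}}
\newcommand{\TLB}{{\mathcal{TLB}}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\U}{{\rm U}}
\newcommand{\End}{{\rm End}}
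\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\id}{{\rm id}}
\newcommand{\str}{{\rm str}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Representations of the polar Brauer category]{An elementary approach to representations of the polar Brauer category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the main results of Lehrer and Zhang on functors from the polar Brauer category to modules for the orthosymplectic Lie superalgebra $\mathfrak g$. These results concern the centre of ${\rm U}(\mathfrak g)$, characteristic identities, and tensor products with Verma modules for $\mathfrak{sp}_2$. The deepest ingredient of the original proof is the first fundamental theorem for the orthosymplectic supergroup. We prove it by completing a square in a ring of formal power series. The rest follows from a normal form for polar diagrams. In the case of $\mathfrak{sp}_2$, the Verma module need not be projective.
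\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect:intro}

Brauer's diagrams \cite{Br} describe the invariant maps between tensor powers of the natural module $V$ of an orthogonal or symplectic group. To treat the modules $M\ot V^{\ot r}$ with $M$ arbitrary, Lehrer and Zhang \cite{LZ23} added to the diagrams a pole, which stands for $M$, and connectors, which stand for the action of a Casimir tensor. The result is the polar Brauer category $\AB(\delta)$. The purpose of this paper is to obtain their main results on its representations by elementary means.

\subsection{Representations of polar Brauer diagrams}

Let $V=\C^{m|2n}$ carry a non-degenerate even supersymmetric form $\omega$. Put $\delta=m-2n$, $\fg=\osp(V;\omega)$ and $\U=\U(\fg)$. The orthosymplectic supergroup $G$ is the pair $(G_0,\fg)$, where $G_0={\rm O}(V_{\bar0})\times{\rm Sp}(V_{\bar1})$ as in \cite[\S5.1]{LZ23}. Thus $G$-invariant means invariant under both $G_0$ and $\fg$. For a $\fg$-module $M$, write $\CT_M(V)$ for the category of the modules $M\ot V^{\ot r}$ and all $\fg$-maps between them.

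We collect in one statement the four results on representations announced in the abstract of \cite{LZ23}, which appear in \S4.3, \S5.1, \S5.2 and \S6 of that paper. The connector $\BH$, the loops $Z_\ell$ and the quotient $\TLB(-2,\lambda)$ of $\AB(-2)$ are defined in Section \ref{sect:polar}, and the Casimir tensor $t$ in Section \ref{sect:reps}.

\begin{main}
\begin{enumerate}
\item For each $\fg$-module $M$ there is a unique functor $\CF_M:\AB(\delta)\lra\CT_M(V)$ of module categories over the Brauer category which sends $r$ to $M\ot V^{\ot r}$ and $\BH$ to the action of $t$.
\item The elements $\CF_\U(Z_{2\ell})$, $\ell\ge1$, generate the unital algebra $\U^G$. This algebra is the centre of $\U$ if $m$ is odd or zero.
\item Suppose $mn=0$, and let $d=\dim V$. There are $\widehat Q_i\in\End_{\AB(\delta)}(0)$ such that $\CF_\U$ annihilates
$\BH^d+\sum_{i=1}^d(\widehat Q_i\ot I)\BH^{d-i}$.
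The eigenvalues of the $\CF_\U(\widehat Q_i)$ on Verma modules are given by \eqref{eq:roots}.
\item Let $V=\C^{0|2}$, and let $M_\lambda$ be the Verma module for $\fsp_2$ of any highest weight $\lambda\in\C$. Then $\CF_{M_\lambda}$ induces an isomorphism of categories $\TLB(-2,\lambda)\lra\CT_{M_\lambda}(V)$.
\end{enumerate}
\end{main}

In \cite{LZ23}, and in the later paper \cite{LZ24}, part (4) requires $M_\lambda$ to be projective, that is, $\lambda\notin\{-2,-3,\dots\}$.

\subsection{The method}

Parts (2)--(4) will be deduced from a single statement, Theorem \ref{thm:full}: every $G$-invariant in $\U\ot\Hom_\C(V^{\ot r},V^{\ot s})$ of degree at most $k$ comes from diagrams with at most $k$ connectors. Two observations make the proof short.

The first is that all the connectors of a diagram can be moved to a standard row of caps at the top, leaving one ordinary Brauer diagram underneath (Lemma \ref{lem:normal}).

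The second proves the first fundamental theorem (FFT) for $G$. A left invariant polynomial function of a matrix $A$ is a formal power series in $A^*A-1$. Completing a square shows that this series has bounded degree in the variables of any one row. It is therefore a polynomial (Lemma \ref{lem:key}).

Apart from linear algebra and the formal properties of Brauer diagrams, we use Maschke's theorem, the Poincar\'e--Birkhoff--Witt (PBW) theorem, and textbook facts about Verma modules and finite dimensional $\mathfrak{sl}_2$-modules. From \cite{LZ23} we take only definitions.

\subsection{Related work}

The FFT for $G$ is due to Sergeev \cite{S}. It was proved again by Lehrer and Zhang \cite{LZ17} and by Deligne, Lehrer and Zhang \cite{DLZ}, whose proof is the shortest that we know. Like \cite{LZ17,DLZ}, we follow the plan of Atiyah, Bott and Patodi \cite[Appendix 1]{ABP}, which is to express an invariant through $A^*A$. Triangular factorisations serve this purpose in the classical case (see \cite{GW}). The device of splitting off a subspace of dimension $1|0$ or $0|2$ occurs in \cite[Lemmas 3.9 and 3.10]{DLZ}. What we add is that, for formal power series, this device bounds the degree in each variable, and that nothing more is required. Our last step uses the polarisation argument familiar from Schur--Weyl duality.

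The passage from tensor invariants to $\U^G$ by the PBW theorem is standard, and is used in \cite{LZ23}. Our proof of part (1) is essentially the one given there, with a shorter computation of $t$ on $V\ot V$. Rui and Song \cite{RS} have a basis theorem for the affine Brauer category, which is identified with the polar Brauer category in \cite{LZ24}. Corollary \ref{cor:end} corresponds to the spanning part of their theorem for the objects $0$ and $1$.

Characteristic identities go back to Bracken and Green \cite{BG,G}, and we compute their roots as Gould does \cite{Go}. Invariant matrices over $S(\fg)$ and over $\U(\fg)$ form Kirillov's family algebras \cite{Ki}. The quantum version of part (4), for projective Verma modules, is due to Iohara, Lehrer and Zhang \cite{ILZ}. Lemma \ref{lem:verma} is the easiest case of the known answer to Kostant's problem for Verma modules (see \cite{J}).

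\section{The polar Brauer category}\label{sect:polar}

We work over $\C$, and read diagrams from bottom to top.

\subsection{Generators and relations}

The Brauer category $\CB(\delta)$ \cite{LZ15} has objects $\N=\{0,1,\dots\}$. The morphisms from $r$ to $s$ have as a basis the Brauer $(r,s)$-diagrams, that is, the pairings of $r$ bottom and $s$ top points. A loop formed in a composition is replaced by the factor $\delta$, and $\ot$ is juxtaposition. We write $I$, $X$, $\cap$, $\cup$ for the string, crossing, cap and cup, and put $I_r=I^{\ot r}$ and $H=X-\cup\circ\cap$.

The category $\AB(\delta)$ has the same objects, and is a right module category over $\CB(\delta)$. It is generated by the Brauer diagrams and a morphism $\BH:1\to1$, under composition and a bifunctor $\ot:\AB(\delta)\times\CB(\delta)\lra\AB(\delta)$. We omit the pole from the notation. Besides the relations of $\CB(\delta)$, the defining relations are \emph{skew symmetry} and the \emph{four-term relation}:
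\begin{gather}
(\cap\ot I)(\BH\ot X)(\cup\ot I)=-\BH,\label{eq:skew}\\
[\BH_{01},\BH_{02}+H]=0,\quad\text{where }\BH_{01}=\BH\ot I,\ \ \BH_{02}=X\BH_{01}X.\label{eq:4t}
\end{gather}

A \emph{polar diagram of order $k$} is a composite of Brauer diagrams and $k$ morphisms of the form $\BH\ot I_j$. Let $F_k(r,s)$ be the span of the polar $(r,s)$-diagrams of order at most $k$. Between expressions of order $k$, the sign $\equiv$ means equality modulo $F_{k-1}$. For $\ell\ge1$ set
\[
\BJ_\ell=\cap\circ(\BH^\ell\ot I):2\to0,\qquad Z_\ell=\BJ_\ell\circ\cup:0\to0.
\]

Composing $\BD\ot I_s$ with $s$ nested caps gives a bijection $\Hom(r,s)\cong\Hom(r+s,0)$, whose inverse uses nested cups. We call this \emph{bending}. It is available in all the categories below, and commutes with the functors between them.

\subsection{A normal form for polar diagrams}

Let $\BK=\BJ_1$. The left side of \eqref{eq:skew} equals $(\BK X\ot I)(I\ot\cup)$, because $(I\ot X)(\cup\ot I)=(X\ot I)(I\ot\cup)$. By bending, we obtain
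\begin{equation}\label{eq:K}
\BH=(\BK\ot I)(I\ot\cup),\qquad \BK X=-\BK.
\end{equation}
In particular $Z_1=0$, since $X\circ\cup=\cup$. Define $\BK_k:2k\to0$ by $\BK_0=\id$ and $\BK_k=\BK_{k-1}(\BK\ot I_{2k-2})$. For $B\in\Hom_{\CB(\delta)}(r,2k+s)$, put
\[
\langle B\rangle_k=(\BK_k\ot I_s)B\in F_k(r,s).
\]

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item Every polar diagram of order $k$ is of the form $\langle B\rangle_k$.
\item If $\sigma\in\Sym_{2k}$ permutes the pairs $\{2i-1,2i\}$ and reverses $p$ of them, then $\BK_k\sigma\equiv(-1)^p\BK_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Brauer diagrams have the required form, and so does $\BH\ot I_j$, by \eqref{eq:K}. As $\ot$ is a bifunctor,
\begin{equation}\label{eq:product}
\langle B'\rangle_l\,\langle B\rangle_k=\langle(I_{2k}\ot B')B\rangle_{k+l}.
\end{equation}
This proves (1).

For (2), the reversal of one pair is covered by \eqref{eq:K}. It remains to treat the interchange $\pi$ of two adjacent pairs, for which we may take $k=2$. On four strings, write $\BH_{01}=\BH\ot I_3$ and $\BH_{03}=\pi\BH_{01}\pi$. Then
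\[
\BK_2=(\cap\ot\cap)\BH_{03}\BH_{01},\qquad \BK_2\pi=(\cap\ot\cap)\BH_{01}\BH_{03}.
\]
Tensoring \eqref{eq:4t} with $I_2$ and conjugating by $I\ot X\ot I$ gives $\BH_{01}\BH_{03}\equiv\BH_{03}\BH_{01}$.
\end{proof}

By \eqref{eq:K}, we have $\BJ_\ell=\BK_\ell(I\ot\cup^{\ot(\ell-1)}\ot I)$. Interchanging the two bottom points of this Brauer diagram has the same effect as reversing the order of its $2\ell$ top points. Hence
\begin{equation}\label{eq:J}
\BJ_\ell X\equiv(-1)^\ell\BJ_\ell,\qquad\text{and so } Z_\ell\equiv0\text{ for odd }\ell.
\end{equation}

\begin{corollary}\label{cor:end}
The unital algebra $\End_{\AB(\delta)}(0)$ is generated by the $Z_{2\ell}$. Every element of $F_k(1,1)$ has the form $\sum_{j\le k}(z_j\ot I)\BH^j$ with $z_j\in\End_{\AB(\delta)}(0)$.
\end{corollary}

\begin{proof}
Let $r=0$ or $1$, and let $B$ be a Brauer $(r,2k+r)$-diagram. For each $i\le k$, join the top points $2i-1$ and $2i$ by a marked arc. This produces loops, with $\ell_1,\dots,\ell_p$ marks say, and if $r=1$ also a string with $j$ marks. Renumbering and orienting the marked arcs along each component shows that these numbers determine $B$ up to a permutation $\sigma$ as in Lemma \ref{lem:normal}(2).

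Put $z=Z_{\ell_1}\cdots Z_{\ell_p}$. By \eqref{eq:product}, the same numbers belong to the normal form of $z$ if $r=0$, and to that of $(z\ot I)\BH^j$ if $r=1$. Thus $\langle B\rangle_k\equiv\pm z$ or $\pm(z\ot I)\BH^j$ respectively. Both claims follow from \eqref{eq:J} and induction on $k$.
\end{proof}

\subsection{The Temperley--Lieb quotient}

Let $\delta=-2$ and $\Theta=X+I_2+\cup\circ\cap$. The category $\TLB(-2,\lambda)$ is the quotient of the module category $\AB(-2)$ by the relations
\begin{equation}\label{eq:TLB}
I_r\ot\Theta=0\quad(r\ge0),\qquad Z_2=-2\lambda(\lambda+2).
\end{equation}

\begin{lemma}\label{lem:count}
We have $\dim\Hom_{\TLB(-2,\lambda)}(2N,0)\le\binom{2N}{N}$.
\end{lemma}

\begin{proof}
In the quotient, $0=\BJ_2\Theta=\BJ_2X+\BJ_2+Z_2\circ\cap$, and $Z_2$ is a scalar. By \eqref{eq:J}, $\BJ_2$ is therefore a combination of diagrams of order at most $1$.

The morphisms are spanned by the $\BK_kB$ with $B$ a Brauer $(2N,2k)$-diagram, and the relation $\Theta=0$ lets us take $B$ without crossings. If $B$ joins two top points, then it joins two adjacent ones, say $i$ and $i+1$. In that case $\BK_kB$ contains the factor $Z_1=0$ if $i$ is odd, and the factor $\BJ_2$ if $i$ is even, so it reduces to diagrams of lower order. Hence it suffices to use those $B$ which have no crossings and join no two top points. These are counted by the ballot numbers $\binom{2N}{N-k}-\binom{2N}{N-k-1}$, $0\le k\le N$, whose sum is $\binom{2N}{N}$.
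\end{proof}

\section{Invariants of the orthosymplectic supergroup}\label{sect:fft}

\subsection{Notation}

The sign rule is in force throughout, and $[v]$ is the parity of $v$. Let $\tau$ be the signed flip of $V\ot V$, let $\hat c:V\ot V\to\C$ be given by $\omega$, and let $\check c:\C\to V\ot V$ be the dual copairing. We have the usual tensor functor $\CF$ on $\CB(\delta)$, which sends $r$ to $V^{\ot r}$ and $X,\cap,\cup$ to the $G$-maps $\tau,\hat c,\check c$ (see \cite{LZ15,LZ17}). Fix a homogeneous basis $(v_a)$ of $V$, write $[a]=[v_a]$, and let $E^a_b$ be the matrix unit taking $v_b$ to $v_a$.

The adjoint of $A\in\End_\C(V)$ is defined by $\omega(Av,w)=(-1)^{[A][v]}\omega(v,A^*w)$. Equivalently,
\begin{equation}\label{eq:adjoint}
A^*=(\hat c\ot\id)(A\ot\tau)(\check c\ot\id),
\end{equation}
so that in a diagram, $*$ interchanges the two ends of $A$. We have $\fg=\{A\mid A^*=-A\}$.

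Let $R$ be a superalgebra of formal power series in finitely many even and odd variables, with maximal ideal $\fm$. By a \emph{matrix} we mean an even element of $\End_\C(V)\ot R$. Matrices obey the rules $(AB)^*=B^*A^*$ and $(AB)^{\ot r}=A^{\ot r}B^{\ot r}$, with no signs. Call $A$ \emph{near $1$} if $A-1$ has entries in $\fm$. For such $A$, the usual series define $\log A$ and $A^{\pm1/2}$.

The \emph{generic matrix} is $\sum E^a_b\ot x_{ab}$, where the $x_{ab}$ are independent variables of parity $[a]+[b]$. It is near $1$ over the ring of power series in the $x_{ab}-\delta_{ab}$, and this ring contains the polynomial ring in the $x_{ab}$.

\subsection{Completing the square}

\begin{lemma}[Key lemma]\label{lem:key}
Let $f$ be a $G$-invariant linear form on $V^{\ot r}$, let $w\in V^{\ot r}$, and put $\psi(A)=f(A^{\ot r}w)$. For the generic matrix $A$, $\psi(A)$ is a polynomial in the entries of $A^*A$.
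\end{lemma}

\begin{proof}
Clearly $\psi(gA)=\psi(A)$ for $g\in G_0$. The same holds if $g$ is near $1$ and $g^*g=1$, because then $\log g\in\fg\ot\fm$ and $f$ is $\fg$-invariant. Taking $g=A(A^*A)^{-1/2}$, we find that
\begin{equation}\label{eq:polar}
\psi(A)=\psi\big((A^*A)^{1/2}\big)\qquad\text{for every $A$ near $1$}.
\end{equation}

Write $V$ as an orthogonal sum of non-degenerate subspaces $L_1,\dots,L_{m+n}$, each an even line or an odd plane. For each $i$, the self-adjoint endomorphisms of $L_i$ are the scalars, and the map which is $-1$ on $L_i$ and $1$ on $L_i^\perp$ lies in $G_0$. Choose a homogeneous basis $(S_\alpha)$ of the self-adjoint endomorphisms of $V$ such that each $S_\alpha$ lies in some $\Hom_\C(L_i,L_j)+\Hom_\C(L_j,L_i)$. With variables $s_\alpha$ of the same parities as the $S_\alpha$, set
\[
S=1+\sum_\alpha S_\alpha\ot s_\alpha,\qquad \phi=\psi(S^{1/2})\in\C[[s_\alpha]].
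\]
By \eqref{eq:polar}, $\psi(A)$ is obtained from $\phi$ by substituting $A^*A$ for $S$. So we must show that $\phi$ is a polynomial.

Fix $i$, and use block form with respect to $V=L_i^\perp\oplus L_i$. Write
\[
S=\begin{pmatrix}P&Q\\Q^*&D\end{pmatrix},\qquad
B(z)=\begin{pmatrix}P^{1/2}&P^{-1/2}Q\\0&z\end{pmatrix}.
\]
The block $u=D-Q^*P^{-1}Q$ is self-adjoint, so it is an even scalar in $1+\fm$. The matrix $B=B(u^{1/2})$ is near $1$ and satisfies $B^*B=S$. Hence $\phi=\psi(B(u^{1/2}))$ by \eqref{eq:polar}.

Now $\psi(B(z))$ is a polynomial in $z$ and the entries of $Q$, whose coefficients are power series in the variables of $P$. It is even in $z$, since $B(-z)=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)B(z)$. Substituting $z^2=D-Q^*P^{-1}Q$, we see that $\phi$ has bounded degree in the variables of $Q$ and $D$, none of which occurs in $P$. Each of the finitely many $s_\alpha$ is a variable of $Q$ or $D$ for some $i$. Therefore $\phi$ is a polynomial.
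\end{proof}

\subsection{The first fundamental theorem}

\begin{theorem}\label{thm:fft}
Every $G$-map $V^{\ot r}\to V^{\ot s}$ is the image under $\CF$ of a morphism of $\CB(\delta)$.
\end{theorem}

\begin{proof}
By bending, it suffices to consider an invariant form $f$ on $V^{\ot r}$. As $-1\in G_0$, we may assume that $r=2k$. Let $c=\hat c^{\ot k}$, and let $\CN$ be the common kernel of the forms $c\sigma$, $\sigma\in\Sym_r$. To show that $f$ lies in the span of these forms, we must show that $f(w)=0$ for each $w\in\CN$.

Let $A$ be the generic matrix. The entries of $A^*A$ are linear combinations of the quadratic polynomials $\hat c(A^{\ot2}(v_a\ot v_b))$. By Lemma \ref{lem:key} and homogeneity, $f(A^{\ot r}w)$ is a combination of products of $k$ of these. In other words, there is $w'\in V^{\ot r}$ with
\begin{equation}\label{eq:ww}
f(A^{\ot r}w)=c(A^{\ot r}w').
\end{equation}

The coefficients of the monomials in $A^{\ot r}$ span the commutant of $\Sym_r$ in $\End_\C(V)^{\ot r}$. Indeed, $\Sym_r$ permutes the tensor products of matrix units up to sign. An orbit supports at most one line of invariants, and none if an odd unit is repeated. The remaining orbits correspond to the non-zero monomials of degree $r$, and the coefficient of such a monomial is a non-zero invariant supported on its orbit.

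Comparing coefficients in \eqref{eq:ww} thus gives $f(Tw)=c(Tw')$ for every even $T$ commuting with $\Sym_r$. By Maschke's theorem we may take $T$ to be a projection onto the graded $\Sym_r$-submodule $\CN$. Then $f(w)=f(Tw)=c(Tw')=0$.
\end{proof}

\section{Representations of the polar Brauer category}\label{sect:reps}

\subsection{The functor $\CF_M$}

Put $J^a_b=E^a_b-(E^a_b)^*\in\fg$. In the normalisation of \cite{LZ23}, the Casimir tensor is
\[
t=\frac12\sum_{a,b}(-1)^{[b]}J^a_b\ot J^b_a\in\fg\ot\fg .
\]
Multiplying its factors in $\U$ gives the Casimir element $C$, and $2t=\Delta(C)-C\ot1-1\ot C$.

Since $\tau=\sum(-1)^{[b]}E^a_b\ot E^b_a$, we have $2t=((1-*)\ot(1-*))(\tau)$ in $\End_\C(V)^{\ot2}$. Interchanging the top and bottom point on one side of $X$ gives $\cup\circ\cap$, and doing so on both sides gives $X$. By \eqref{eq:adjoint}, it follows that
\begin{equation}\label{eq:t}
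t=\tau-\check c\,\hat c=\CF(H)\quad\text{on }V\ot V.
\end{equation}
In particular $t$ is $G$-invariant.

\begin{theorem}\label{thm:functor}
For each $\fg$-module $M$ there is a unique linear functor $\CF_M:\AB(\delta)\lra\CT_M(V)$ such that $\CF_M(r)=M\ot V^{\ot r}$, $\CF_M(\BH)$ is the action of $t$, and $\CF_M(\BD\ot B)=\CF_M(\BD)\ot\CF(B)$ for all morphisms $\BD$ of $\AB(\delta)$ and $B$ of $\CB(\delta)$.
\end{theorem}

\begin{proof}
Being invariant, $t$ acts on $M\ot V$ by a $\fg$-map. The conditions prescribe $\CF_M$ on generators, so only the two relations need checking. By \eqref{eq:adjoint}, the left side of \eqref{eq:skew} acts as $(1\ot*)(t)=-t$. By \eqref{eq:t}, the left side of \eqref{eq:4t} acts as $[t\ot1,(\Delta\ot\id)(t)]$, which is zero because $t$ commutes with $\Delta(\fg)$.
\end{proof}

\subsection{The image of $\CF_\U$}

Let $\U_k$ be the span of the products of at most $k$ elements of $\fg$, with the adjoint action of $G$. Take $M=\U$, acting on itself from the left. For $\BD\in F_k(r,s)$, the map $\CF_\U(\BD)$ is left multiplication by an element of
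\[
\big(\U_k\ot\Hom_\C(V^{\ot r},V^{\ot s})\big)^G=\Hom_G(V^{\ot r},\U_k\ot V^{\ot s}),
\]
as one sees on generators. We identify $\CF_\U(\BD)$ with this element. Its action on any $M\ot V^{\ot r}$ is $\CF_M(\BD)$.

\begin{theorem}\label{thm:full}
The functor $\CF_\U$ maps $F_k(r,s)$ onto $\Hom_G(V^{\ot r},\U_k\ot V^{\ot s})$.
\end{theorem}

\begin{proof}
Consider $\kappa=\CF_\U(\BK):V\ot V\to\fg$. Computing its action on $M=V$ by \eqref{eq:t}, we get
\[
\kappa(v\ot w)=v\,\omega(w,-)-(-1)^{[v][w]}w\,\omega(v,-).
\]
The isomorphism $v\ot w\mapsto v\,\omega(w,-)$ of $V\ot V$ with $\End_\C(V)$ turns $\tau$ into $*$. So $\kappa$ maps $\Lambda=\ker(1+\tau)$ isomorphically onto $\fg$.

For $w_i\in V\ot V$, the map $\CF_\U(\BK_j)$ sends $w_1\ot\dots\ot w_j$ to $\pm\kappa(w_j)\cdots\kappa(w_1)$, with the sign given by the sign rule. The PBW theorem \cite[\S1.3]{DM} states that multiplication is an isomorphism $\bigoplus_{j\le k}(\fg^{\ot j})^{\Sym_j}\to\U_k$. Hence the $G$-map
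\[
\sum_{j\le k}\CF_\U(\BK_j):\ \bigoplus_{j\le k}V^{\ot2j}\lra\U_k
\]
restricts to an isomorphism on $\bigoplus_{j\le k}(\Lambda^{\ot j})^{\Sym_j}$, and so has a $G$-equivariant section. A $G$-map $\varphi:V^{\ot r}\to\U_k\ot V^{\ot s}$ therefore lifts to $G$-maps $V^{\ot r}\to V^{\ot(2j+s)}$, $j\le k$. By Theorem \ref{thm:fft} these have the form $\CF(B_j)$, and then $\varphi=\CF_\U\big(\sum_j\langle B_j\rangle_j\big)$.
\end{proof}

\section{Application to universal enveloping superalgebras}\label{sect:U}

Write $E=\CF_\U(\BH)\in\fg\ot\End_\C(V)$. Closing a string computes the supertrace, so $\CF_\U(Z_\ell)=(\id\ot\str)(E^\ell)$.

\subsection{The centre}

\begin{theorem}\label{thm:centre}
The unital algebra $\U^G$ is generated by the $\CF_\U(Z_{2\ell})$, $\ell\ge1$. If $m$ is odd or zero, it is the centre of $\U$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{thm:full} with $r=s=0$ and Corollary \ref{cor:end}. If $m$ is odd or zero, then $G_0$ is generated by its identity component and $-1$. The latter acts trivially on $\U$, so $\U^G=\U^\fg$.
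\end{proof}

\subsection{Characteristic identities for $\fso_m$ and $\fsp_{2n}$}

Assume that $mn=0$, so that $\fg$ and $\End_\C(V)$ are purely even. Let $d=\dim V$, and let $\lambda_1,\dots,\lambda_d$ be the weights of $V$, which are distinct. The element $C$ acts on $V$ by a scalar $\chi_V$, and on the Verma module $M_\lambda$ by $\chi(\lambda)=(\lambda+2\rho,\lambda)$, where $(\ ,\ )$ is the non-degenerate form on weights defined by $t$. Put
\[
\varepsilon_i(\lambda)=\tfrac12\big(\chi(\lambda+\lambda_i)-\chi(\lambda)-\chi_V\big).
\]

\begin{theorem}\label{thm:char}
There are $\widehat Q_i\in\End_{\AB(\delta)}(0)$ whose images $Q_i\in\U^G$ satisfy $E^d+Q_1E^{d-1}+\dots+Q_d=0$. The scalars $Q_i(\lambda)$ by which they act on $M_\lambda$ are given by
\begin{equation}\label{eq:roots}
x^d+\sum_{i=1}^dQ_i(\lambda)x^{d-i}=\prod_{i=1}^d\big(x-\varepsilon_i(\lambda)\big).
\end{equation}
\end{theorem}

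\begin{proof}
Regard $E$ as a $d\times d$ matrix over the commutative ring $S(\fg)={\rm gr}\,\U$. The coefficient of $x^{d-i}$ in $\det(x-E)$ lies in $S^i(\fg)^G$. Let $q_i\in\U_i^G$ be its symmetrisation. By the Cayley--Hamilton theorem,
\[
E^d+q_1E^{d-1}+\dots+q_d\in\big(\U_{d-1}\ot\End_\C(V)\big)^G.
\]
By Theorem \ref{thm:full} and Corollary \ref{cor:end}, this element is a $\U^G$-linear combination of $1,E,\dots,E^{d-1}$. Subtracting that combination gives a monic identity with coefficients $Q_i\in\U^G$. These lift to elements $\widehat Q_i$ by Theorem \ref{thm:full}.

The module $M_\lambda\ot V$ has a filtration with quotients $M_{\lambda+\lambda_i}$, on which $t$ acts by $\varepsilon_i(\lambda)$. So each $\varepsilon_i(\lambda)$ is a root of the left side of \eqref{eq:roots}. The $\varepsilon_i$ are affine functions with distinct linear parts $(\lambda,\lambda_i)$, so these $d$ roots are distinct for generic $\lambda$, and \eqref{eq:roots} holds for such $\lambda$. As both sides are polynomial in $\lambda$, it holds for all $\lambda$.
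\end{proof}

\section{Application to category $\CO$ of $\fsp_2$}\label{sect:sp2}

Let $V=\C^{0|2}$, so that $\delta=-2$ and $G={\rm Sp}_2(\C)$ is connected. Let $x,h,y$ be the standard basis of $\fg=\mathfrak{sl}_2$, with $y$ the lowering operator. Fix $\lambda\in\C$ and put $M=M_\lambda$.

If $p$ is the projection of $V\ot V$ onto its invariant line, then $1+\tau=2p$ and $\check c\,\hat c=-2p$. Thus $\CF(\Theta)=0$. Further, $t=-(h\ot h+2x\ot y+2y\ot x)$, whence
\[
E=-\begin{pmatrix}h&2y\\2x&-h\end{pmatrix},\qquad \CF_\U(Z_2)=-(2h^2+4xy+4yx).
\]
The latter element acts on $M$ by $-2\lambda(\lambda+2)$. Hence $\CF_M$ respects \eqref{eq:TLB}, and factors through $\TLB(-2,\lambda)$.

Let $\CL$ be the sum of the finite dimensional $\fg$-submodules of $\End_\C(M)$ under the adjoint action. Then
\begin{equation}\label{eq:L}
\Hom_\fg(M\ot V^{\ot r},M)=\Hom_\fg(V^{\ot r},\CL).
\end{equation}

\begin{lemma}\label{lem:verma}
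The action of $\U$ on $M$ maps $\U$ onto $\CL$. The module $\CL$ is the direct sum of one simple module of each odd dimension.
\end{lemma}

\begin{proof}
The image of $\U$ lies in $\CL$. Being semisimple, $\CL$ is generated by its lowest weight vectors, which commute with $y$. But $M$ is free of rank one over $\C[y]$, so the operators commuting with $y$ have the basis $1,y,y^2,\dots$. These lie in the image of $\U$, and $y^k$ has weight $-2k$.
\end{proof}

\begin{theorem}\label{thm:sp2}
For every $\lambda\in\C$, the functor $\TLB(-2,\lambda)\lra\CT_{M_\lambda}(V)$ is an isomorphism of categories.
\end{theorem}

\begin{proof}
The functor is bijective on objects, and by bending it suffices to consider morphisms from $r$ to $0$. The adjoint module $\U$ is semisimple, so the surjection $\U\to\CL$ splits. Each element of \eqref{eq:L} therefore lifts to a $\fg$-map $V^{\ot r}\to\U$, and so comes from polar diagrams by Theorem \ref{thm:full}. Thus the functor is full.

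By Lemma \ref{lem:verma}, the dimension of \eqref{eq:L} is the number of odd dimensional simple summands of $V^{\ot r}$, which is the dimension of its zero weight space. For $r=2N$ this equals $\binom{2N}{N}$, so by Lemma \ref{lem:count} the surjection on morphisms is a bijection. For odd $r$ there are no polar $(r,0)$-diagrams, and both spaces are zero.
\end{proof}

Theorems \ref{thm:functor}, \ref{thm:centre}, \ref{thm:char} and \ref{thm:sp2} together prove the Main Theorem.

\section{Comments}

\subsection{Comparison with the earlier proofs}

Part (2) is proved in \cite{LZ23} by quoting the FFT and by a series of diagrammatic recursions for $\End(0)$ and $\End(1)$. Lemma \ref{lem:normal} replaces the recursions. The proof of the FFT in \cite{DLZ} uses superschemes, faithfully flat descent, extension of functions across codimension two, and the FFT for the general linear supergroup. Section \ref{sect:fft} uses none of these.

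For part (3), \cite{LZ23} needs the Harish-Chandra isomorphism, and the fact that no non-zero element of $\U$ annihilates all simple highest weight modules. Here the identity is lifted from the ordinary Cayley--Hamilton theorem.

For part (4), \cite{LZ23} uses the projectivity of $M_\lambda$, a basis of the polar Temperley--Lieb category, the simplicity of the cell modules of the Temperley--Lieb algebra, and a non-vanishing computation for each cell module. We prove fullness first, after which the upper bound of Lemma \ref{lem:count} is enough.

\subsection{The case of even $m$}

When $m$ is even and positive, the centre of $\U$ also contains an element of Pfaffian type, for which see \cite{LMZ}. It changes sign under the reflections used in Lemma \ref{lem:key}. The restriction on $m$ in part (2) is therefore necessary.

\end{document}
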